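\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\uu}[1]{\,\mathrm{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\def\thio{$\mathrm{CdCr_{1.7}In_{0.3}S_4}$}

\begin{document}
\title{One step or infinitely many steps of replica symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Two offset-free tests for the fluctuation-dissipation relation of a spin glass}
\institute{}

\abstract{The fluctuation-dissipation relation measured by H\'erisson and Ocio in \thio{} is compatible with both one-step and continuous replica symmetry breaking, because the autocorrelation is known only up to an offset. We derive two tests which do not involve this offset. They hold in all mixed $p$-spin mean-field models with $n$-component spins. First, if the couplings respect time reversal, any stable solution with finitely many steps has an ageing part carrying at least $1/2$ of the field-cooled response for $n\ge3$, and at least $3/10$ for $n=1,2$. Second, in any equilibrium one-step phase the effective temperature rises on cooling. The published data give ageing fractions of about $0.18$ and $0.09$ at the two highest temperatures, and show the opposite trend. Within this class of models they therefore require infinitely many steps. The Parisi-Toulouse rule for the offset, previously a hypothesis, then follows.
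\PACS{{75.50.Lk}{Spin glasses and other random magnets} \and
{75.10.Nr}{Spin-glass and other random models} \and
{05.70.Ln}{Non-equilibrium and irreversible thermodynamics}}}
\maketitle

\section{Introduction}
\label{sec:intro}

A spin glass cooled below its transition temperature $T_g$ keeps evolving for as long as one can wait. Its response and its spontaneous fluctuations depend on two times, and they obey the fluctuation-dissipation theorem (FDT) only when these times are close. Mean-field theory predicts what replaces the theorem \cite{CK93,CK94}. At long waiting times the integrated response becomes a function of the autocorrelation $C$. In units where $k_B=C(t,t)=1$,
\begin{equation}
T\chi(C)=\int_C^1x(q)\,\dd q .
\label{eq:plot}
\end{equation}
Above the Edwards-Anderson parameter $q_{EA}$, $x=1$ and FDT holds. Below it, $x$ defines an effective temperature $T_{eff}=T/x$ \cite{CKP}. It has been argued that in short-range systems $x$ is the equilibrium Parisi function \cite{FMPP}. The ageing branch of the curve $\chi(C)$, or FD-plot, should then be horizontal for domain growth, straight for one-step replica symmetry breaking (1-RSB), and curved for continuous breaking.

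H\'erisson and Ocio measured this curve in the Heisenberg-like insulator \thio{} \cite{HO02,HO04}. They found that the ageing branch is not horizontal, but could not choose between the other two shapes. Slow instrumental noise adds an unknown constant to $C$, and each scenario fixes this offset in its own way. They expressed a mild preference for 1-RSB, as proposed by Kawamura \cite{Kaw03}, and concluded that a separate measurement of the magnetic moments was needed. The data have since been read as consistent with the one-step picture \cite{Kaw10}, and as indistinguishable from a broken straight line \cite{CK08}.

On the theoretical side, finite-step solutions have been excluded in two kinds of situation. Just below a continuous transition, Landau expansions show that inversion symmetry forces infinitely many steps \cite{GKS,STC}. Away from the transition, results concern particular models. The stability domain of 1-RSB is known for the spherical $2+p$ model \cite{CL}. Continuous breaking has been proved for the Ising Sherrington-Kirkpatrick model, first near $T_g$ \cite{Zhou} and then at all $T<T_g$ \cite{Lopatto}; see also \cite{Pei}. No unconditional exclusion can hold for all symmetric models, since they include one-step phases \cite{Gardner} and indeed $k$-step phases for every $k$ \cite{AL}. A test on a real compound, whose couplings are unknown, must be expressed through measured quantities alone.

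Two such quantities do not depend on the offset. One is $T_{eff}$, which is a slope. The other is the relative amplitude of the ageing part of the response,
\begin{equation}
\Delta=1-\frac{\chi_{st}}{\chi_{FC}},
\label{eq:Delta}
\end{equation}
where $\chi_{st}=\chi(q_{EA})$ and $\chi_{FC}=\chi(0)$ are the stationary and field-cooled susceptibilities. It will be shown that each gives a test valid for arbitrary coupling strengths, with no expansion around $T_g$:
\begin{itemize}
\item with time-reversal symmetry, a stable solution with finitely many steps has $\Delta\ge1/2$ for Heisenberg spins, and $\Delta\ge3/10$ for Ising or XY spins;
\item with or without this symmetry, $T_{eff}$ is a strictly decreasing function of $T$ in an equilibrium 1-RSB phase.
\end{itemize}

The models are defined in section \ref{sec:models}. The two tests are derived in sections \ref{sec:amplitude} and \ref{sec:trend}. They are applied in section \ref{sec:discussion} to the numbers published in \cite{HO04}.

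\section{Mean-field predictions for the FD-plot}
\label{sec:models}

This section states the mean-field equations, and establishes a property of their solutions which will be needed later.

\subsection{Models}

Consider $N$ spins $\mathbf S_i\in\mathbb R^n$ with $|\mathbf S_i|^2=n$, in zero field. The energy is a centred Gaussian function with covariance $Nn\,\xi(q)$, where $q=\sum_i\mathbf S_i\cdot\mathbf S_i'/Nn$ and
\begin{equation}
\xi(q)=\sum_{p\ge2}c_pq^p,\qquad c_p\ge0 .
\end{equation}
The series is non-zero and converges for some $q>1$. Time-reversal symmetry means that $\xi$ is even. The usual Heisenberg exchange, with or without a statistically isotropic random anisotropy of the bonds, leads to the same equations for isotropic replica solutions.

The order parameter $x(q)$ is the distribution function of a probability measure on $[0,1]$. Its support will be called the support of $x$, and the largest point of the support is $q_{EA}$. With $\beta=1/T$, the Parisi equation reads
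\begin{equation}
\begin{split}
\partial_q\Phi&=-\tfrac12\beta^2\xi''(q)\left(\nabla^2\Phi+x(q)|\nabla\Phi|^2\right),\\
\Phi(1,\bh)&=\ell(h)=\ln\int e^{\bh\cdot\mathbf S}\,\dd\mathbf S ,
\end{split}
\label{eq:parisi}
\end{equation}
where $h=|\bh|$ and $\dd\mathbf S$ is the uniform probability on the sphere. Note that $\nabla^2\ell+|\nabla\ell|^2=n$. The equilibrium $x$ minimises
\begin{equation}
\mathcal P=\frac{\Phi(0,\mathbf 0)}{n}-\frac{\beta^2}2\int_0^1q\,\xi''(q)\,x(q)\,\dd q .
\label{eq:functional}
\end{equation}

\subsection{Stable solutions}

Let $\bt=\nabla\Phi$ be the local magnetisation. The local field starts from $\bh=\mathbf 0$ at $q=0$ and follows \cite{SD}
\begin{equation}
\dd\bh=\beta^2\xi''x\,\bt\,\dd q+\beta\sqrt{\xi''}\,\dd\mathbf B ,
\label{eq:sde}
\end{equation}
where $\mathbf B$ is a Brownian motion. Averaging over this process, define three functions of $q$:
\begin{equation}
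\Gamma=\frac{\av{|\bt|^2}}n,\quad
K=\frac{\av{|\nabla\bt|^2}}n,\quad
u=\frac{\av{\dv\bt}}n .
\end{equation}
Here $|\nabla\bt|^2$ is the sum of the squared entries of the matrix $\nabla\bt$. It\^o's formula gives $\Gamma'=\beta^2\xi''K$ and $u'=-x\Gamma'$. Isotropy gives $\Gamma(0)=0$ and $K(0)=u(0)^2$.

We call $x$ a \emph{stable solution} if, at every point of its support,
\begin{equation}
\Gamma(q)=q,\qquad \beta^2\xi''(q)K(q)\le1 .
\label{eq:stable}
\end{equation}
These are the self-consistency and replicon conditions. For Ising spins the equilibrium $x$ is proved to satisfy them \cite[Theorem 5]{AC}. For $n\ge2$ we take them, as usual, to define the mean-field prediction. The breaking parameters are not required to be optimal. The definition thus also covers the marginal solutions of mean-field ageing \cite{CK93}, whenever they are stable at $q=0$.

Since $u(1)=1-\Gamma(1)$, an integration by parts gives
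\[
u(q)=1-x(q)\Gamma(q)-\int_{(q,1]}\Gamma\,\dd x .
\]
For a stable solution, it follows that
\begin{equation}
u(q)=\int_q^1x(q')\,\dd q'=T\chi(q)
\label{eq:u}
\end{equation}
at $q=0$ and on the support.

\subsection{Shape of the local magnetisation}
\label{sec:shape}

Write $\bt=\varphi\,\bh$ and $v=h^2/2$. We show that, for every $x$ and $q$:
\begin{itemize}
\item[(S1)] $h\varphi$ is bounded and non-decreasing in $h$;
\item[(S2)] $\varphi$ is non-increasing and convex in $v$.
\end{itemize}
The method, a maximum principle for logarithmic derivatives of a heat flow, goes back to \cite{EN} and is also used in \cite{Lopatto}.

At $q=1$, $\ell$ is convex and $e^\ell=\prod_k(1+nh^2/j_k^2)$, where the $j_k$ are the positive zeros of the Bessel function $J_{n/2-1}$. Hence
\begin{equation}
\varphi=\sum_k\frac{2}{2v+j_k^2/n},
\label{eq:bessel}
\end{equation}
and both properties hold.

Let $x$ be a step function, and use $t=\beta^2(\xi'(1)-\xi'(q))$ as time. On a step where $x=m$, the function $e^{m\Phi}$ (or $\Phi$ if $m=0$) solves the heat equation. This preserves convexity, by H\"older's inequality. Because $m\le1$, it also preserves the bound $\dv\bt+|\bt|^2\le n$. This proves (S1). By induction on their order, the higher derivatives of $\Phi$ are bounded uniformly in $x$.

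Set $\varphi_1=\partial_v\varphi$ and $\varphi_2=\partial_v^2\varphi$. Differentiating
$\partial_t\Phi=v\partial_v^2\Phi+\frac n2\partial_v\Phi+mv(\partial_v\Phi)^2$
two and three times gives
\begin{align*}
\partial_t\varphi_1&=\mathcal L_{n+4}\varphi_1+2m(2\varphi+v\varphi_1)\varphi_1,\\
\partial_t\varphi_2&=\mathcal L_{n+6}\varphi_2+6m(\varphi+v\varphi_1)\varphi_2+6m\varphi_1^2 .
\end{align*}
The operator $\mathcal L_k=v\partial_v^2+(k/2+2mv\varphi)\partial_v$ is half the radial Laplacian of $\mathbb R^k$, plus the bounded drift $mh\varphi\,\partial_h$. The functions $\varphi$, $\varphi_1$, $\varphi_2$ and $2v\varphi_1=\partial_h^2\Phi-\varphi$ are bounded. The maximum principle therefore preserves $\varphi_1\le0$ and $\varphi_2\ge0$, which is (S2).

For a general $x$, $\Phi$ is defined as the uniform limit of step solutions. The uniform bounds make its field derivatives converge too, so (S1) and (S2) pass to the limit.

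\section{Amplitude of the ageing response}
\label{sec:amplitude}

The first test applies whenever the FD-plot ends with a straight segment on the side $C=0$. This includes every solution with finitely many steps.

\medskip\noindent\textbf{Result 1.} \emph{Let $\xi$ be even, and let $x$ be a stable solution whose support has a smallest positive point $q_1$. Then $m=x(0)$ is positive, and}
\begin{equation}
\Delta\ge1-\frac{\chi(q_1)}{\chi(0)}\ge\Delta_n^*=
\begin{cases}1/2,&n\ge3,\\ 3/10,&n=1,2.\end{cases}
\label{eq:result1}
\end{equation}

The first inequality holds because $q_1\le q_{EA}$. For the second, we use (\ref{eq:stable}) at both ends of the gap $(0,q_1)$, as was done for the Sherrington-Kirkpatrick model in \cite{Zhou,Lopatto,Pei}. The new ingredients are the elimination of the couplings in section \ref{sec:elim} and the inequality of section \ref{sec:poincare}.

\subsection{Elimination of the couplings}
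\label{sec:elim}

Put $\lambda=\beta^2\xi'(q_1)$, $K_1=K(q_1)$ and $u_0=u(0)$. Since $x=m$ on $[0,q_1)$, the field at $q_1$ has a density proportional to
\begin{equation}
\exp\left(-h^2/2\lambda+m\Phi(q_1,\bh)\right).
\label{eq:density}
\end{equation}
Every $\xi$ satisfies $\xi'(q)\le q\xi''(q)$. With (\ref{eq:stable}) at $q_1$, this gives
\begin{equation}
\lambda K_1\le q_1 .
\label{eq:A}
\end{equation}
If $m=0$, the density (\ref{eq:density}) is Gaussian. The field $\bt$ is odd, bounded and non-zero, so the Gaussian Poincar\'e inequality is strict: $q_1<\lambda K_1$. This contradicts (\ref{eq:A}). Hence $m>0$, and $0$ belongs to the support.

An even $\xi$ also satisfies
\[
q\xi''(q)+2q\xi''(0)\ge3\xi'(q).
\]
Indeed, this is an equality for $q^2$, and it reduces to $p(p-1)\ge3p$ for $q^p$ with $p\ge4$. With (\ref{eq:stable}) at $0$ and at $q_1$, it gives
\begin{equation}
\frac{q_1}{K_1}+\frac{2q_1}{u_0^2}\ge3\lambda .
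\label{eq:B}
\end{equation}
From now on only (\ref{eq:A}), (\ref{eq:B}), (S1) and (S2) are used.

\subsection{Reduced variables}

Set $\bh=\sqrt\lambda\,\br$ and $m\sqrt\lambda\,\bt=\phi(r)\,\br$, and write $b=r\phi$. By section \ref{sec:shape}, $b$ is bounded and non-decreasing, while $\phi$ is non-increasing and convex in $r^2$. Since $q_1>0$, $\phi$ is not identically zero, and it is therefore positive. For a vector field $\mathbf V$, integration by parts in (\ref{eq:density}) gives
\begin{equation}
\av{\dv\mathbf V}=\av{(1-\phi)\,\br\cdot\mathbf V}.
\label{eq:ibp}
\end{equation}
Introduce the weighted average $[f]=\av{r^2f}/\av{r^2}$, and set
\begin{equation}
\begin{split}
&a=[\phi],\qquad a^2s=[(\phi-a)^2],\\
&W=[\phi'^2]-[(\phi-a)^3].
\end{split}
\end{equation}

The choice $\mathbf V=\br$ gives $\av{r^2}=n/(1-a)$, so $0<a<1$. Then
\[
m^2\lambda q_1=\frac{a^2(1+s)}{1-a},\qquad m\lambda u_0=\frac a{1-a}.
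\]
The second relation follows from $\mathbf V=\phi\,\br$ and $u_0=u(q_1)+mq_1$. Dividing one by the other,
\begin{equation}
1-\frac{\chi(q_1)}{\chi(0)}=\frac{mq_1}{u_0}=a(1+s).
\label{eq:Delta1}
\end{equation}
Next, $|\nabla(\phi\,\br)|^2=\dv(\phi^2\br)+r^2\phi'^2$. By (\ref{eq:ibp}),
\[
m^2\lambda^2K_1=\frac{[\phi'^2+\phi^2-\phi^3]}{1-a}=\frac{a^2\,\Pi}{1-a},
\]
where
\begin{equation}
\Pi=1-a+(1-3a)s+W/a^2 .
\label{eq:Pi}
\end{equation}
The constraints (\ref{eq:A}) and (\ref{eq:B}) become
\begin{align}
\Pi&\le1+s,\label{eq:A2}\\
\Pi\,\bigl(1+2a-2(1-a)s\bigr)&\le1+s.\label{eq:B2}
\end{align}

We shall also need the bound
\begin{equation}
s<1/n .
\label{eq:s}
\end{equation}
Chebyshev's inequality for monotone functions, used with the weights $r$ and $1$, gives
$\av{b^2}\av r\le\av{rb}\av b$ and $\av b\av r\le\av{rb}$. Therefore
\[
1+s=\frac{\av{b^2}\av{r^2}}{\av{rb}^2}\le\frac{\av{r^2}}{\av r^2}.
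\]
Now take $\mathbf V=r\,\br$ in (\ref{eq:ibp}), and use the Chebyshev and Cauchy-Schwarz inequalities:
\[
(n+1)\av r=\av{r^2}[r(1-\phi)]\ge n[r]>n\frac{\av{r^2}}{\av r}.
\]
This proves (\ref{eq:s}).

\subsection{A non-linear Poincar\'e inequality}
\label{sec:poincare}

Let $\epsilon=0$ for $n\ge3$, and $\epsilon=1/4$ for $n=1,2$. We show that, if $a\le1/2$,
\begin{equation}
W\ge\bigl(2-(2+\epsilon)a\bigr)\,a^2s .
\label{eq:W}
\end{equation}

The weight $[\,\cdot\,]$ is a radial measure in dimension $d=n+2$. Integration by parts reads
\begin{equation}
-[rG']=\bigl[G\,\bigl(d-r^2(1-\phi)\bigr)\bigr].
\label{eq:ibp2}
\end{equation}
The function $r^2(1-\phi)$ is increasing where it is positive, and tends to infinity. It therefore equals $d$ at a single radius $r_*$. Put $a_*=\phi(r_*)$.

First, $a_*\le a$. To see this, let $\bar r^2=[r^2]$. Equation (\ref{eq:ibp2}) with $G=1$ and Chebyshev's inequality give $\bar r^2(1-a)\le d$. If $a<a_*$, then $\bar r<r_*$. Convexity in $r^2$ would then give $a\ge\phi(\bar r)\ge a_*$, a contradiction.

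Now set $\eta=\phi-a_*$, $g=r_*^2-r^2$ and $z=r^2/r_*^2$. The function $\eta$ is non-negative for $z<1$ and non-positive for $z>1$, and
\[
d-r^2(1-\phi)=(1-a_*)g+r^2\eta,\quad (1-a_*)g=d(1-z).
\]
Let $\theta$ be a constant in $[0,2/3]$ for $z<1$, and zero for $z>1$. Expanding $(\eta'+2r\eta/g+\theta r\eta^2)^2\ge0$ gives
\[
\eta'^2\ge-rG'-\frac{4\theta r^2\eta^3}g-\theta^2r^2\eta^4,\qquad
G=\frac{2\eta^2}g+\frac{2\theta\eta^3}3 .
\]
The function $G$ is continuous and vanishes at $r_*$, so (\ref{eq:ibp2}) applies to it. The quartic terms add up to $\theta(2/3-\theta)r^2\eta^4\ge0$. Dropping them,
\begin{equation}
\begin{split}
[\eta'^2]&\ge2(1-a_*)[\eta^2]+[A\eta^3],\\
A&=(2-4\theta)\frac z{1-z}+\frac{2\theta d}3(1-z).
\end{split}
\label{eq:ground}
\end{equation}
There are three situations:
\begin{itemize}
\item For $z>1$, $A\eta^3\ge0\ge\eta^3$.
\item For $z<1$ and $n\ge3$, take $\theta=3/8$. Since $d\ge5$,
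\[
A\ge\frac1{2(1-z)}+\frac{5(1-z)}4-\frac12\ge\sqrt{\frac52}-\frac12>1 .
\]
\item For $z<1$ and $n=1,2$, take $\theta=1/2$, so that $A\ge1-z$. As $r\phi$ is non-decreasing, $z\eta\le a_*(\sqrt z-z)\le a_*/4$.
\end{itemize}
In each of them $A\eta^3\ge\eta^3-\epsilon a_*\eta^2$. Therefore
\[
[\phi'^2]\ge\bigl(2-(2+\epsilon)a_*\bigr)[\eta^2]+[\eta^3].
\]
Finally, $a_*\le a$ gives $[\eta^3]\ge[(\phi-a)^3]$, while $[\eta^2]\ge a^2s$. This proves (\ref{eq:W}).

\subsection{The bound}

Suppose that $a(1+s)<\Delta_n^*$. Then $a<1/2$, and (\ref{eq:Pi}) and (\ref{eq:W}) give
\[
\Pi\ge1-a+cs>0,\qquad c=3-(5+\epsilon)a>0 .
\]
Thus (\ref{eq:A2}) implies $(c-1)s\le a$, and (\ref{eq:B2}) implies $F(s)\le0$, where
\begin{align*}
F(s)&=(1-a+cs)\bigl(1+2a-2(1-a)s\bigr)-1-s\\
&=a(1-2a)+a\bigl(5-\epsilon-(12+2\epsilon)a\bigr)s\\
&\qquad-2c(1-a)s^2 .
\end{align*}
The polynomial $F$ is concave, and $F(0)>0$. We show that in fact $F(s)>0$ in all cases.

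\begin{enumerate}
\item \emph{Any $n$, and $a<1/(4+\epsilon)$.} Here $c-1>1-a$, so $s<a/(1-a)$. Concavity and
\[
F\Bigl(\frac a{1-a}\Bigr)=\frac{a\,(1-(4+\epsilon)a)}{1-a}>0
\]
give $F(s)>0$.

\item \emph{$n\ge3$, and $1/4\le a\le3/8$.} By (\ref{eq:s}), $s<1/3$. Concavity and $F(1/3)=\frac29(4a-1)(3-8a)\ge0$ give $F(s)>0$.

\item \emph{$n\ge3$, and $a>3/8$.} Let $\delta=1-2a(1+s)$, which is positive by assumption. Rearranging,
\[
F(s)=a\delta(1+5s)+(16a-6)s^2>0 .
\]

\item \emph{$n=1,2$, and $4/17\le a<3/10$.} Here $s<0.275$, $a(1-2a)\ge0.12$ and $2c(1-a)\le2.7$. The linear coefficient $a(19/4-25a/2)$ is positive. If $s\le1/5$, then $F(s)\ge0.12-0.108>0$. If $s>1/5$, then $a<1/4$ and the linear coefficient exceeds $0.4$. Hence $F(s)\ge0.12+0.4s-2.7s^2$, which is positive on $[0,0.275]$.
\end{enumerate}
This contradiction, together with (\ref{eq:Delta1}), proves Result 1.

Since $u_0\ge m$, equation (\ref{eq:Delta1}) also gives $q_1\ge\Delta_n^*$. In a symmetric model, the gap of the overlap distribution at $q=0$ is thus either absent or large.

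The value $1/2$ is attained for spherical spins. Their one-step equations \cite{CL} are $\lambda=q_1/(u_0(1-q_1))$ and $K_1=(1-q_1)^2$, with $u_0=1-q_1+mq_1$. For any $q_1\in(1/2,1)$, take
\[
m=\frac{1-q_1}{q_1},\qquad
\beta^2\xi'(q)=\frac q{u_0^2}\Bigl(1+\frac{q^2}{q_1^2}\Bigr).
\]
This solution is marginally stable at both $0$ and $q_1$, and has $\Delta=1/2$. We do not claim that the constants are optimal at fixed finite $n$.

\section{Temperature dependence of the effective temperature}
\label{sec:trend}

The second test needs no symmetry of the couplings. A one-step function equals $m$ on $[0,q)$ and $1$ on $[q,1]$, with $0<m,q<1$. By an \emph{equilibrium one-step phase} we mean a temperature interval on which such a function minimises $\mathcal P$, is stable, and varies continuously with $T$.

\medskip\noindent\textbf{Result 2.} \emph{For any $n$ and any $\xi$, even or not, $T_{eff}=T/m$ is a strictly decreasing function of $T$ in an equilibrium one-step phase.}

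\subsection{Reduction to a covariance inequality}

Use the variable $y=\beta m=1/T_{eff}$. For one-step functions, $f=\mathcal P/\beta$ reads
\[
f=\frac1{ny}\ln\mathbb E\,e^{m\ell}+\frac\beta2\,\Xi(q)-\frac y2\bigl(q\xi'(q)-\xi(q)\bigr).
\]
Here $\Xi(q)=\xi(1)-\xi(q)-(1-q)\xi'(q)$, and $\mathbb E$ is the average over a Gaussian field of variance $\lambda=\beta^2\xi'(q)$ per component. As before, $\av\cdot$ includes the weight $e^{m\ell}$. Write $\tau=\ell'(h)$, $w=h\tau-\ell$ and $k=\beta^2\xi''(q)$. At fixed $y$ and $q$,
\begin{equation}
\beta^2\partial_\beta f=U,\qquad U=\frac{\av w}n+\frac{\beta^2}2\,\Xi(q).
\label{eq:U}
\end{equation}
Up to a constant, $-U$ is the entropy per component of a pure state. Also, $\partial_q\mathcal P=\frac12k(1-m)(q-\Gamma)$, with $\Gamma=\av{\tau^2}/n$.

For a radial function $G$, the heat equation for the Gaussian density gives
\begin{align}
\partial_\lambda\av G&=\av{\tfrac12\nabla^2G+\bt\cdot\nabla G}-(1-m)L(G),\label{eq:dlambda}\\
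L(G)&=\av{\bt\cdot\nabla G}+\tfrac m2\Cov(G,\tau^2).\nonumber
\end{align}
An integration by parts turns $L$ into a covariance:
\[
L(G)=\Cov(G,\zeta),\qquad \zeta=\frac{h\tau}\lambda+\Bigl(1-\frac m2\Bigr)\tau^2 .
\]
The functions $\ell$, $\tau^2$, $w$ and $\zeta$ increase strictly with $h$, so all their covariances are positive.

By the identity $\nabla^2\ell=n-\tau^2$, the first term of (\ref{eq:dlambda}) equals $nK$ for $G=\tau^2$, and $n(1-\Gamma)/2$ for $G=w$. Using $kK\le1$, we find at the solution
\begin{align*}
n\,\partial_q(q-\Gamma)&=n(1-kK)+k(1-m)L(\tau^2)\\
&\ge k(1-m)L(\tau^2)>0,\\
n\,\partial_qU&=-k(1-m)L(w).
\end{align*}
The equation $q=\Gamma$ thus defines $q$ locally as a smooth function of $(y,\beta)$. Since $\partial_m\av G=\Cov(G,\ell)$, at fixed $\beta$ we have
\[
0<\frac{\dd q}{\dd m}\le\frac{\Cov(\tau^2,\ell)}{k(1-m)L(\tau^2)},
\]
and consequently
\begin{equation}
n\frac{\dd U}{\dd m}\ge\Cov(w,\ell)-\frac{\Cov(\tau^2,\ell)\Cov(w,\zeta)}{\Cov(\tau^2,\zeta)} .
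\label{eq:dU}
\end{equation}

\subsection{Sign of the covariances}

Two convexity properties show that the right-hand side of (\ref{eq:dU}) is positive.

First, $\dd w/\dd(\tau^2)=h/2\tau$ is strictly increasing, by (\ref{eq:bessel}). Thus $w$ is a strictly convex function of $\tau^2$.

Second, with $\kappa=h\tau'/\tau>0$,
\[
\frac{\dd\zeta}{\dd\ell}=\frac{1+\kappa}\lambda+(2-m)\,\kappa\,\frac\tau h .
\]
The identity $\nabla^2\ell=n-\tau^2$ reads $\kappa=nh/\tau-h\tau-n+1$. Differentiating it,
\[
\kappa'=\frac{n+\tau^2}\tau\,(\bar\kappa-\kappa),\qquad
\bar\kappa=\frac{n-\tau^2}{n+\tau^2}.
\]
Since $\bar\kappa'<0$, the function
$(\kappa-\bar\kappa)\exp\int_1^h(n+\tau^2)\tau^{-1}\dd h'$
is strictly increasing. It tends to zero as $h\to0$, so $\kappa>\bar\kappa$ and $\kappa'<0$. Hence $\dd\zeta/\dd\ell$ is positive and strictly decreasing, and $\ell$ is a strictly convex function of $\zeta$.

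Take $(A_i)=(1,\tau^2,w)$ and $(B_i)=(1,\zeta,\ell)$. By these two properties, $\det A_i(h_j)$ and $\det B_i(h_j)$ are positive whenever $h_1<h_2<h_3$. Andr\'eief's identity \cite{Karlin}, with three independent fields $h_j$, then gives
\[
\det\av{A_iB_j}=\tfrac16\av{\det A_i(h_j)\,\det B_i(h_j)}>0 .
\]
The left-hand side equals
\[
\Cov(\tau^2,\zeta)\Cov(w,\ell)-\Cov(\tau^2,\ell)\Cov(w,\zeta).
\]
Therefore $\dd U/\dd m>0$.

\subsection{Monotonicity}

Let $\tilde f(y,\beta)$ be $f$ with $q$ eliminated. As $\partial_qf=0$, equation (\ref{eq:U}) gives
$\partial_y\partial_\beta\tilde f=\beta^{-3}\,\dd U/\dd m$,
which is positive near the solution.

Let $y_1$ and $y_2$ be the minimisers at nearby values $\beta_1<\beta_2$. Adding the two inequalities which express minimality,
\[
\tilde f(y_2,\beta_2)-\tilde f(y_1,\beta_2)-\tilde f(y_2,\beta_1)+\tilde f(y_1,\beta_1)\le0 .
\]
Hence $y_2\le y_1$. Equality is impossible, because $\partial_y\tilde f(y_1,\beta)$ is strictly increasing in $\beta$ and cannot vanish twice. Thus $1/T_{eff}$ decreases strictly with $\beta$, which is Result 2.

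\section{Discussion}
\label{sec:discussion}

The two results are now compared with the data on \thio.

\subsection{Measured amplitudes}

In \cite{HO04}, $\Delta$ is obtained from the relaxation curves alone. It is not tabulated, but it can be recovered in two ways from the two estimates of $q_{EA}$ given there:
\begin{align}
\Delta_a&=\frac{q_{EA}^{1\text{-}step}\,T}{q_{EA}^{1\text{-}step}\,T+(1-q_{EA}^{1\text{-}step})\,T_{eff}},\label{eq:Da}\\
\Delta_b&=1-(1-q_{EA}^{PaT})\,\frac{17.2\uu K}T .\label{eq:Db}
\end{align}
These formulae only undo the two normalisations of \cite{HO04}, and do not assume that either scenario is correct. Table \ref{tab:data} shows that they agree. It also lists $\Delta_{max}$, obtained by moving both quantities in (\ref{eq:Da}) to the unfavourable end of their error bars.

\begin{table}
\centering
\caption{Data of \cite{HO04}, ageing fractions deduced from them, and the lower bounds obeyed by any symmetric finite-step solution. The last two rows include a mean coupling through equation (\ref{eq:theta}).}
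\label{tab:data}
\begin{tabular}{llll}
\hline\noalign{\smallskip}
$T$ [K] & 10 & 13.3 & 15\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$T_{eff}$ [K] & $28(6)$ & $50(10)$ & $80(20)$\\
$q_{EA}^{1\text{-}step}$ & $0.65(5)$ & $0.45(5)$ & $0.36(7)$\\
$q_{EA}^{PaT}$ & 0.63 & 0.37 & 0.21\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\Delta_a$ & 0.40 & 0.18 & 0.095\\
$\Delta_b$ & 0.36 & 0.19 & 0.094\\
$\Delta_{max}$ & 0.52 & 0.25 & 0.16\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$n\ge3$, $\Theta\ge0$ & 0.50 & 0.50 & 0.50\\
$n\le2$, $\Theta\ge0$ & 0.30 & 0.30 & 0.30\\
$n\ge3$, $\Theta=-9\uu K$ & 0.34 & 0.37 & 0.38\\
$n\le2$, $\Theta=-9\uu K$ & 0.18 & 0.20 & 0.21\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\subsection{Effect of a mean coupling}

The couplings of the compound do not average to zero. In mean-field theory, a uniform coupling with Curie-Weiss temperature $\Theta$ leaves $x$ unchanged as long as there is no spontaneous magnetisation. It replaces each susceptibility $\chi$ by $\chi/(1-\Theta\chi)$. A uniform demagnetising field acts as a negative $\Theta$. The measured fraction $\Delta^u$ then obeys
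\[
\frac{\Delta^u}{1-\Delta^u}=\frac\Delta{1-\Delta}\,\frac1{1-\Theta\chi_{FC}} .
\]
A ferromagnetic bias thus strengthens the bound. For $\Theta<0$, Result 1 and $\chi_{FC}\le1/T$ give
\begin{equation}
\frac{\Delta^u}{1-\Delta^u}\ge\frac{\Delta_n^*}{1-\Delta_n^*}\,\frac T{T+|\Theta|}.
\label{eq:theta}
\end{equation}
The bare average coupling of \thio{} is ferromagnetic, but a fit near $30\uu K$ gives $\Theta\approx-9\uu K$ between clusters \cite{HO04}. Both cases appear in table \ref{tab:data}.

\subsection{Comparison with the scenarios}

\subsubsection{Finitely many steps}

At $15\uu K$, even $\Delta_{max}$ lies below all four bounds. At $13.3\uu K$ it lies below both bounds for Heisenberg spins. The data at $10\uu K$ are not conclusive on their own. No stable solution with finitely many steps, in any symmetric model of the class, can therefore describe the whole data set. No noise measurement enters this conclusion.

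Result 2 points the same way. In an equilibrium one-step phase, $T_{eff}$ must be lower at $15\uu K$ than at $10\uu K$. The one-step fits make it higher, by $52\pm21\uu K$. This evidence is weaker, because the fitted $T_{eff}$ depends on how the stationary part is subtracted \cite{HO04}, and because the couplings are assumed not to change with $T$. It does, however, cover models with odd couplings. The observed sign is that of the Sherrington-Kirkpatrick solution near $T_g$, for which $x(q_{EA}^-)\simeq2(1-T/T_g)$ \cite{CR}.

\subsubsection{Infinitely many steps and the offset}

Let $\xi$ be even, and let $x$ be stable with $q_{EA}>0$ and $\Delta<\Delta_n^*$. By Result 1, positive points of the support accumulate at $q=0$. Since $\Gamma(q)=q$ at these points, $\Gamma'(0)=1$, that is, $\beta^2\xi''(0)u(0)^2=1$. Setting $T_0=\sqrt{\xi''(0)}$ and restoring units,
\begin{equation}
\chi_{FC}=\frac{C(t,t)}{k_BT_0},\qquad
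q_{EA}=1-(1-\Delta)\frac T{T_0}.
\label{eq:pat}
\end{equation}
The temperature $T_0$ is the limit of stability of the paramagnet, and equals $T_g$ for a continuous transition.

Equation (\ref{eq:pat}) is the Parisi-Toulouse rule \cite{PaT}, which H\'erisson and Ocio had to postulate in order to fix the offset. Here it follows from the smallness of $\Delta$. Up to the correction for $\Theta$, it selects the row $q_{EA}^{PaT}$ of table \ref{tab:data}, and gives $C(t,t)$ without a separate measurement of the moments.

\subsection{Limits of the analysis}

Results 1 and 2 are exact statements on the mean-field equations. Their use for the compound rests on three assumptions:
\begin{itemize}
\item The asymptotic FD-plot is that of a model of section \ref{sec:models}. A chiral ordering specific to three dimensions \cite{Kaw10} is not covered, nor are Potts-like variables or single-ion anisotropy.
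\item The scaling analysis of \cite{HO04} gives the asymptotic $\Delta$. An escape from the Heisenberg bound at $15\uu K$ would require an underestimate by a factor of about four.
\item The moments are equivalent. A large paramagnetic background would lower the apparent $\Delta$, although it would not change $T_{eff}$.
\end{itemize}
In addition, Result 1 yields infinitely many steps near $C=0$. It does not prove that the overlap distribution has a density.

\section{Conclusion}

Two constraints on finite-step replica symmetry breaking have been derived for the whole family of mixed $p$-spin models with $n$-component spins. With time-reversal symmetry, the field-cooled susceptibility of a stable finite-step solution is at least twice the stationary one for $n\ge3$, and at least $10/7$ times it for $n=1,2$. In an equilibrium one-step phase, the effective temperature rises on cooling.

Neither constraint involves the offset of the autocorrelation. The data on \thio{} violate the first by a wide margin and disfavour the second. Within this family of models, the ambiguity left by the experiment is resolved in favour of infinitely many steps, and the offset is fixed by equation (\ref{eq:pat}). The first test needs only relaxation measurements, so it can be applied to spin glasses whose noise has never been recorded.

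\end{document}
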